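\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\AS{\mathbf{AS}}
\def\D{\mathbf{D}}
\def\M{\mathbf{M}}
\def\cA{\mathcal A}
\def\cJ{\mathcal J}
\def\ii{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1. }}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title{The Gotsman-Linial Conjecture is True to Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gotsman and Linial proposed that a certain symmetric function has the largest average sensitivity among degree-$d$ polynomial threshold functions on $n$ variables.
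Chapman's counterexamples beat it by a factor $1+\Omega_d(1/n)$, while the recent upper bound $8d\sqrt n$ is about ten times the proposed value.
We prove that for every fixed $d$ the maximum is $(1+o(1))\,d\sqrt{2n/\pi}$, so the proposed value is correct to leading order.
We also bound the maximum, for all $n$ and $d$, by $3d$ times the average sensitivity of majority, and we enlarge Chapman's separation to $1+\Omega(d/n)$ for $3\le d\le\sqrt n$.
\end{abstract}

\section{Introduction}

A function $f:\{-1,1\}^n\to\{-1,1\}$ is a \emph{polynomial threshold function of degree $d$}, or an $(n,d)$-PTF, if $f=\sgn p$ for a real polynomial $p$ of degree at most $d$.
We take $\sgn 0=1$, and we assume $1\le d\le n$ unless the degree is only an upper bound for a restriction.

\begin{definition}
An edge of the hypercube is \emph{dichromatic} if $f$ takes different values at its ends.
Let $\D[f]$ count such edges.
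The \emph{average sensitivity} of $f$ is $\AS[f]:=2^{1-n}\D[f]$, and $\M(n,d)$ is its maximum over all $(n,d)$-PTFs.
\end{definition}

There are $e_j:=n\binom{n-1}{j}$ edges between Hamming weights $j$ and $j+1$.
Let $f^*_{n,d}$ be a symmetric $(n,d)$-PTF which changes sign across the $d$ largest of these layers of edges.
Then $\AS[f^*_{n,1}]=\E|x_1+\dots+x_n|\le\sqrt n$, and for fixed $d$,
\begin{equation}\label{star}
\AS[f^*_{n,d}]=(1+o(1))\,d\sqrt{2n/\pi}.
\end{equation}

\begin{conjecture}[Gotsman-Linial \cite{GL}]\label{GL}
$\M(n,d)=\AS[f^*_{n,d}]$.
\end{conjecture}

Chapman \cite{Cha} disproved this for odd $n\ge5$ with $d=2$, and for $n\ge7$ with $3\le d\le n-3$.
His examples exceed $\AS[f^*_{n,d}]$ by a factor $1+\Omega(n^{-1}e^{-d^2/n})$.
He suggested the following replacement.

\begin{conjecture}[Chapman]\label{limit}
$\M(n,d)\le d\,\AS[f^*_{n,1}]$.
\end{conjecture}

OpenAI \cite{OAI} recently proved $\M(n,d)\le 8d\sqrt n$.
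This settles the order of magnitude.
For fixed $d\geq 2$, it leaves the ratio $\M(n,d)/\AS[f^*_{n,d}]$ asymptotically anywhere between $1$ and $8\sqrt{\pi/2}\approx10.03$.

\subsection{Result}

We show that the ratio tends to $1$.

\begin{theorem}\label{main}
For every fixed $d\ge1$, as $n\to\infty$,
\[
\M(n,d)=(1+o(1))\,d\sqrt{2n/\pi}=(1+o(1))\,\AS[f^*_{n,d}].
\]
\end{theorem}

So in fixed degree, no counterexample to Conjecture \ref{GL} gains a constant factor, and Conjecture \ref{limit} holds up to a factor $1+o(1)$.
Two further theorems allow $d$ to grow with $n$.

\begin{theorem}\label{uniform}
For all $n$ and $d$, $\M(n,d)\le 3d\,\AS[f^*_{n,1}]\le 3d\sqrt n$.
\end{theorem}

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that $\M(n,d)\ge(1+cd/n)\,\AS[f^*_{n,d}]$ whenever $3\le d\le\sqrt n$.
\end{theorem}

Figure \ref{table} compares these bounds with the earlier ones.
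We do not prove Conjecture \ref{limit} exactly, and we do not claim that the $o(1)$ in Theorem \ref{main} is uniform in $d$.

\begin{figure}[h]
\begin{center}
\begin{tabular}{ll|ll}
Bound & Range & Earlier & Here\\ \hline
upper, on $\M(n,d)/\AS[f^*_{n,d}]$ & $d\ge 2$ fixed & $8\sqrt{\pi/2}+o(1)$ \cite{OAI} & $1+o(1)$\\
upper, on $\M(n,d)$ & all $n,d$ & $8d\sqrt n$ \cite{OAI} & $3d\,\AS[f^*_{n,1}]$\\
lower, on $\M(n,d)/\AS[f^*_{n,d}]$ & $3\le d\le\sqrt n$ & $1+\Omega(1/n)$ \cite{Cha} & $1+\Omega(d/n)$
\end{tabular}
\end{center}
\caption{Bounds on the maximal average sensitivity.}\label{table}
\end{figure}

Section 2 collects tools and earlier work.
Section 3 proves Theorems \ref{uniform}, \ref{lower} and \ref{main}, in that order.
Section 4 lists what remains open.

\subsection{Intuition}

In Gaussian space the sharp constant has a simple source, found by Kane \cite{K11}: a polynomial of degree $d$ has at most $2d$ zeros on a great circle.
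The difficulty is that Gaussian approximation cannot see single edges.
For even $n$, the function $\sgn((\sum x_i)^2-1)$ is almost constant, yet it is twice as sensitive as majority.
Zeros must therefore be counted with multiplicity, and we must show that a zero of multiplicity $j$ cuts at most $j$ layers of edges, however the polynomial is perturbed.

We first restrict to a random subcube with $\delta n$ free variables.
On almost all subcubes that matter, the polynomial is close to $P(\ell)$, with $\ell$ a linear form and $P$ univariate.
Jensen's formula bounds the expected weighted number of real roots of $P$, with the sharp constant.

We then pass from roots to edges.
Swapping two variables with nearly equal coefficients barely moves $\ell$.
Applying Theorem \ref{uniform} \emph{to cubes whose edges are such swaps} shows that the PTF is almost symmetric in these variables, even at the scale of one edge.
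For an almost symmetric function there is a version of Rolle's theorem: differentiating in a single variable removes at most one layer of dichromatic edges at each root.
Induction on the degree finishes the proof.

\section{Preliminaries}

\subsection{Background}

Polynomials on the cube are taken to be multilinear.
We write $\partial_ip=\frac12(p|_{x_i=1}-p|_{x_i=-1})$, so that $\AS[f]=\sum_i\E|\partial_if|$.
The norm $\|\cdot\|$ is the $L^2$ norm.
For multilinear polynomials it is the same under uniform and standard Gaussian inputs.
In degree at most $d$ we have $\Var p\le\sum_i\|\partial_ip\|^2\le d\Var p$.
The letter $N$ denotes a standard normal variable, and $\varphi$ its density.

We use the Gaussian Poincar\'e inequality and the following standard results.

\begin{theorem}[Hypercontractivity; see \cite{OD}]
If $Q$ is a polynomial of degree at most $d$ in independent uniform signs or standard Gaussians, then $\|Q\|_r\le(r-1)^{d/2}\|Q\|$ for $r\ge2$.
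Consequently $\|Q\|\le C_d\|Q\|_1$.
\end{theorem}

\begin{theorem}[Carbery-Wright \cite{CW}]
If $Q\ne0$ is a real polynomial of degree at most $d$ in standard Gaussians, then $\Pr[|Q|\le\eps\|Q\|]\le Cd\eps^{1/d}$.
\end{theorem}

Applying this to the real or imaginary part, we see that every nonzero complex polynomial $Q$ of degree at most $d$ in standard Gaussians satisfies
\begin{equation}\label{log}
\big\|\log(|Q|/\|Q\|)\big\|\le C_d.
\end{equation}

\begin{theorem}[Invariance principle \cite{MOO}]
Let $\mathcal X_1,\mathcal X_2,\dots$ be i.i.d.\ centered random vectors in $\R^k$ with all moments finite.
Let $\mathcal G_1,\mathcal G_2,\dots$ be i.i.d.\ centered Gaussian vectors with the same covariance.
Let $Q_n$ be $\R^s$-valued polynomials of bounded degree in the entries of $n$ such vectors, with at most one factor from each vector in each monomial.
Suppose the sum of the squared coefficients of $Q_n$ is bounded, and that the part of this sum involving the $i$th vector tends to $0$ uniformly in $i$.
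If $Q_n(\mathcal G)$ converges in law, then $Q_n(\mathcal X)$ converges to the same limit.
\end{theorem}

The vector-valued form follows from the scalar one by the Cram\'er-Wold device.

\subsection{Progress}

The case $d=1$ of Conjecture \ref{GL} is a theorem of O'Neil \cite{ON}.
Sublinear bounds in every fixed degree were obtained in \cite{HKM,DRST}.
Kane \cite{K14} then proved $\M(n,d)\le\sqrt n(\log n)^{O(d\log d)}2^{O(d^2\log d)}$, having earlier found the sharp bound on Gaussian surface area \cite{K11}.
Kim, Maldonado and Wellens \cite{KMW} found counterexamples for $d=2$ and odd $n$, independently of Chapman.
In 2026, Grebennikov \cite{Gre} presented an $O(d\sqrt n)$ bound on the total influence of bounded rational functions of degree $d$, and OpenAI \cite{OAI} proved the bound $8d\sqrt n$ for PTFs.
Random restrictions, regularity and invariance, which we also use, are the tools of \cite{HKM,DRST,K14}.

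\section{Resolution to Leading Order}

We begin with the bound that holds in every degree.
The operator $B$ below, the binomial coupling, and the use of the function $t|t|$ all come from \cite{OAI}.
The better constant comes from charging pairs at distance two to edges, and from a shift in the coupling estimate.

\medskip
\begin{proof}[Proof of Theorem \ref{uniform}]
Let $f=\sgn p$.
After adding a small positive constant, $p$ has no zeros on the cube.
Let $\chi$ be parity and $h=\chi f$, so that an edge is dichromatic for exactly one of $f$ and $h$.

Use the counting inner product on functions on the cube.
Let $U_k$ consist of the functions $\sqrt{|p|}\,a$ with $\deg a\le k$.
Let $\Pi_k$ be the orthogonal projection onto $U_k\cap U_{k-1}^\perp$, which has rank $\binom nk$.
Put $B=\sum_k(2k-n)\Pi_k$, a real symmetric matrix with $\tr B^2=n2^n$.

Multiplication $Z_i$ by $x_i$ is symmetric and maps $U_k$ into $U_{k+1}$.
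Hence $\Pi_sZ_i\Pi_r=0$ for $|s-r|>1$.
With the unitary $T=\sum_k\ii^k\Pi_k$, this gives $TZ_iT^*-T^*Z_iT=\ii(BZ_i-Z_iB)$.
So $BZ_i-Z_iB$ has operator norm at most $2$.
Its entries are $(y_i-x_i)B_{xy}$, and therefore
\begin{equation}\label{row}
\sum_{y:\,y_i\ne x_i}B_{xy}^2\le1\qquad\text{for all $x$ and $i$.}
\end{equation}

Let $\Delta=2^{-n}\sum_{h(x)=h(y)}B_{xy}^2$.
Let $E_k$ be $2^{-n}\sum B_{xy}^2$, summed over ordered pairs at distance $k$.
By \eqref{row}, $\sum_k kE_k\le n=\sum_kE_k$.
Thus $2\sum_{k\ge3}E_k\le E_0\le\Delta$.

Suppose $h(x)\ne h(y)$ and $x,y$ are at distance $1$ or $2$.
Let $c(x,y)$ count the $i$ for which $x_i\ne y_i$ and the edge at $x$ in direction $i$ is dichromatic for $h$.
Then $c(x,y)+c(y,x)=2$; at distance $2$, this is because each of the two midpoints disagrees with exactly one of $x,y$.
Summing over these pairs and using \eqref{row},
\[
2^{-n}\sum B_{xy}^2=2^{-n}\sum c(x,y)B_{xy}^2\le\AS[h]=n-\AS[f].
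\]
Altogether $n\le\Delta+(n-\AS[f])+\Delta/2$, so $\AS[f]\le\frac32\Delta$.

It remains to bound $\Delta$.
Let $H$ be multiplication by $h$.
If $\deg a+\deg b<n-d$ then $\sum_x\chi pab=0$, so $\Pi_rH\Pi_s=0$ for $r+s<n-d$.
The numbers $2^{-n}\|\Pi_rH\Pi_s\|_{HS}^2$ form the law of a pair $(\mathsf r,\mathsf s)$ with $\mathrm{Bin}(n,1/2)$ marginals.
Put $X=\mathsf r-n/2$ and $Y=n/2-\mathsf s$.
Both have the law of $\frac12\sum x_i$, we have $X+d/2\ge Y-d/2$, and
\[
\Delta=\tfrac14\,2^{-n}\|BH+HB\|_{HS}^2=\E(X-Y)^2.
\]
The function $\Phi(t)=t|t|$ satisfies $(a-b)^2\le2(\Phi(a)-\Phi(b))$ for $a\ge b$.
Hence
\[
\Delta+d^2=\E(X-Y+d)^2\le2\,\E\big[\Phi(X+\tfrac d2)-\Phi(X-\tfrac d2)\big]
=4\int_{-d/2}^{d/2}\E|X+t|\,dt\le4d\,\E|X|+d^2.
\]
So $\Delta\le2d\,\AS[f^*_{n,1}]$.
\end{proof}

By restricting the other variables, any $k$ directions contribute at most $3d\sqrt k$ to $\AS[f]$.
Next we show that dichromatic edges cannot concentrate where another polynomial is large.
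The proof is a recursion over blocks, in the spirit of \cite{K14}.

\begin{lemma}\label{weighted}
Let $K=96d^2$.
For every $(m,d)$-PTF $f$ and every polynomial $g$ of degree at most $d$,
\[
\sum_i\E\big[|\partial_if|\,g^2\big]\le K\sqrt m\,\|g\|^2.
\]
\end{lemma}
\begin{proof}
Induct on $m$, with $b=32d^2$.
For $m<b$ the trivial bound $m\|g\|^2$ suffices.
Otherwise split the variables into $b$ blocks of size at most $2m/b$.
For a block $J$, let $g_J$ be the average of $g$ over the variables in $J$, so that $g^2\le2g_J^2+2(g-g_J)^2$.
Fix the variables outside $J$, and apply Theorem \ref{uniform} to the first term and the induction hypothesis to the second.
Since $\sum_J\|g-g_J\|^2\le d\|g\|^2$, the total is at most
\[
2\sqrt{2m/b}\,(3db+Kd)\|g\|^2=K\sqrt m\,\|g\|^2.
\]
\end{proof}

For $q\ne0$, put $\nu(q):=\Var q/\|q\|^2$.

\begin{corollary}\label{flat}
If $q\ne0$ has degree at most $d$ in $m$ variables and $c\ne0$, then
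\[
\AS[\sgn q]\le2K\sqrt m\,\|q-c\|^2/c^2\qquad\text{and}\qquad\AS[\sgn q]\le4K\sqrt m\,\nu(q).
\]
\end{corollary}
\begin{proof}
Every dichromatic edge has an end where $|q-c|\ge|c|$, so Lemma \ref{weighted} gives the first bound.
For the second, take $c=\E q$ if $\nu(q)\le1/2$, and use Theorem \ref{uniform} otherwise.
\end{proof}

\subsection{Larger Counterexamples}

Like Chapman \cite{Cha}, we perturb a product of linear factors twice in order to choose signs on its zero set.
Our factors form two nearly orthogonal families, whose zeros lie in opposite parity classes of the cube.

\medskip
\begin{proof}[Proof of Theorem \ref{lower}]
For bounded $d$ the statement follows from Chapman's theorem quoted above.
So we may assume that $d$, and hence $n$, exceeds a large absolute constant.

Write $D_s=\D[f^*_{n,s}]$, $d_1=\lceil d/2\rceil$ and $d_2=\lfloor d/2\rfloor$.
For $t=1,2$, choose a progression $A_t$ with $d_t$ terms and difference $2$ such that the numbers $e_{a-1},e_a$ with $a\in A_t$ are the $2d_t$ largest $e_j$.
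Then $n\sum_{a\in A_t}\binom na=D_{2d_t}$, and $|a-n/2|\le d_t$ for $a\in A_t$.

Let $u_1(x)$ count the coordinates equal to $1$.
Let $u_2(x)$ be the same count after negating the first $k$ coordinates.
Since $u_1-u_2\equiv k\pmod 2$, we can choose $k\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ so that the sets $S_t=\{x:u_t(x)\in A_t\}$ lie in opposite parity classes.
Put $P_t=\prod_{a\in A_t}(u_t-a)$.
For $\beta=\pm1$ and small $\eps>0$, let
\[
f_\beta=\sgn\big(P_1P_2-\beta\eps P_2^2+\eps^2R_\beta\big).
\]
This equals $\sgn(P_1P_2)$ outside $S_1\cup S_2$, equals $-\beta$ on $S_1$, and equals $\sgn R_\beta$ on $S_2$.

We now choose $R_\beta$.
Call $x\in S_2$ \emph{near} if $\min A_1-1\le u_1(x)\le\max A_1+1$, and \emph{far} otherwise.
For each $a\in A_2$, a quadratic in $u_1$ can take any prescribed signs below, within and above this window.
By Lagrange interpolation in $u_2$, one polynomial $R_\beta$ of degree at most $d_2+1\le d$ realizes any such prescriptions on all levels $u_2=a$ at once.
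We prescribe the sign $\beta$ at near points.
At the neighbors of a far point with $u_2=a$, the sign of $P_1$ is constant, while $P_2$ has one sign at $a$ of them and the other sign at $n-a$.
We prescribe the sign that makes $n/2+|a-n/2|$ of these edges dichromatic.
This sign depends only on $a$ and on the side of the window.

Consider an edge which meets $S_1\cup S_2$ but no far point.
If it has one end in $S_1\cup S_2$, it is dichromatic for exactly one $\beta$.
If it has two, it is dichromatic for both.
On average over $\beta$, each point of $S_1$ and each near point thus accounts for $n/2$ edges, and
\begin{equation}\label{gain}
\max_\beta\D[f_\beta]\ge\tfrac12(D_{2d_1}+D_{2d_2})+\sum_{x\text{ far}}|u_2(x)-n/2|.
\end{equation}

Let $L=\binom n{\lfloor n/2\rfloor}$.
The first term is $D_d$ when $d$ is even.
It is at least $D_d-dL$ when $d$ is odd, because $|e_j-e_{j-1}|=|n-2j|\binom nj$.
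As $d\le\sqrt n$, each level $u_2=a\in A_2$ has $\Omega(L)$ points.
On such a level, $u_1$ is an affine function of a hypergeometric variable, and is asymptotically normal with mean $n/2+O(1)$ and variance $(1+o(1))n/4$.
The window lies within $\sqrt n/2+2$ of $n/2$, so at least a quarter of the level is far.
The last sum in \eqref{gain} is therefore $\Omega(d^2L)$.
Since $D_d\le dnL$, the theorem follows.
\end{proof}

\subsection{Polynomials Close to a Function of One Linear Form}

In this subsection $P\ne0$ is a fixed real univariate polynomial of degree at most $d$.
For a sequence of dimensions $m\to\infty$, we are given polynomials $q$ of degree at most $d$ on $\{-1,1\}^m$ and linear forms $\ell=\sum a_ix_i$ with
\begin{equation}\label{close}
\sum_i a_i^2=1,\qquad\max_i|a_i|\to0,\qquad\|q-P(\ell)\|\to0.
\end{equation}
Write $f=\sgn q$ and $R=q-P(\ell)$.
Note that $R$ has degree at most $d$, and that $\ell$ tends to $N$ in law.
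Constants may depend on $P$ and $d$.
Sums over $r$ run over the real roots of $P$, with multiplicity.

\begin{theorem}\label{local}
Under \eqref{close}, $\AS[f]\le\big(\sum_r2\varphi(r)+o(1)\big)\sqrt m$.
\end{theorem}

The proof needs two lemmas.
A \emph{piece} is the image of a cube under an injective map $z\mapsto x$ in which each $x_i$ is a constant or has the form $\pm z_j$.
On a piece, $f$ is a PTF of degree $d$ in at most $m$ variables $z_j$.

\begin{lemma}\label{pieces}
There is a function $\omega(\eps)$, tending to $0$ with $\eps$, with the following property.
Partition the cube into pieces on each of which $\ell$ has variance at most $\eps^2$, and let $\Omega(x)$ be the piece containing $x$.
Then $\E_x\AS[f|_{\Omega(x)}]\le(\omega(\eps)+o(1))\sqrt m$, uniformly over such partitions.
\end{lemma}
\begin{proof}
Let $\bar\ell(x)$ be the mean of $\ell$ on $\Omega(x)$.
Then $\|\ell-\bar\ell\|_4\le2\eps$, and each moment of $\ell$ and $\bar\ell$ is bounded.
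By H\"older's inequality, $\|P(\ell)-P(\bar\ell)\|\le C\eps$, so $\|q-P(\bar\ell)\|\le C\eps+o(1)$.
On pieces with $|P(\bar\ell)|\ge\sqrt\eps$, apply Corollary \ref{flat} with $c=P(\bar\ell)$.
These pieces contribute at most $(C\eps+o(1))\sqrt m$.
The other pieces have total measure at most $\Pr[|P(N)|\le2\sqrt\eps]+C\eps+o(1)$, and Theorem \ref{uniform} applies to each of them.
\end{proof}

For $i\ne k$, let $s_{ik}(x)$ indicate that $f$ takes different values at the two points obtained from $x$ by setting $(x_i,x_k)$ to $(1,-1)$ and to $(-1,1)$.
Put $s_{kk}=0$.
Then $\sigma_{ik}:=\frac12\E s_{ik}$ is the probability that swapping $x_i$ and $x_k$ changes $f$.
The next lemma is our substitute for Rolle's theorem.

\begin{lemma}\label{rolle}
Let $g=\sgn\partial_kq$.
For $i\ne k$, at every point,
$|\partial_if|\le\partial_i(fg)+|\partial_ig|+2s_{ik}$.
\end{lemma}
\begin{proof}
Consider the edge in direction $i$.
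If $f$ is constant on it, then $\partial_i(fg)+|\partial_ig|\ge0$.
If both $f$ and $g$ change, that sum is $1$.
If only $f$ changes, it is $g\,\partial_if=\pm1$.
So it suffices to show that if $f$ changes and $s_{ik}=0$, then $g=\partial_if$ at one end of the edge.

Write $f$ as a function of $(x_i,x_k)$.
If $x_k=-1$, then $f(-,-)\ne f(+,-)=f(-,+)$.
So at $x_i=-1$, the polynomial $q$ changes sign in direction $k$, and $g=f(-,+)=\partial_if$.
If $x_k=1$, then $f(+,+)\ne f(-,+)=f(+,-)$, and at $x_i=1$ we get $g=f(+,+)=\partial_if$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Negating variables, we may assume $a_i\ge0$.
For a smooth compactly supported $\psi\ge0$ and a set $I\subseteq[m]$, which may vary with $m$, put $F_I(f)=\sum_{i\in I}\E[\psi(\ell)|\partial_if|]$.
We prove by induction on $\deg P$ that
\begin{equation}\label{claim}
F_I(f)\le\Big(\sum_r2\varphi(r)\psi(r)\Big)\sum_{i\in I}a_i+o(\sqrt m).
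\end{equation}
This implies the theorem.
Indeed, take $I=[m]$ and $\psi\le1$ with $\psi=1$ on $[-T,T]$.
We have $\sum a_i\le\sqrt m$, and by Lemma \ref{weighted} the points with $|\ell|>T$ contribute at most $K\sqrt m/T^2$ to $\AS[f]$.
Then let $T\to\infty$.
In proving \eqref{claim} we may pass to subsequences, and constants may depend on $\psi$.

\emph{Away from the roots.}
Suppose that $P$ has no zero on the support of $\psi$, so that $|P|\ge c>0$ on a neighborhood of it.
For large $m$, any dichromatic edge counted by $F_I(f)$ has an end where $|R|\ge c$.
Lemma \ref{weighted} gives $F_I(f)=O(\sqrt m\|R\|^2)=o(\sqrt m)$.
This covers constant $P$.
By a partition of unity, we may now assume that $\psi$ is supported in an interval in which $PP'$ has just one zero $r$, a root of $P$ of multiplicity $j\geq1$.
In this interval $PP'$ has the sign of $t-r$.

\emph{Grouping the variables.}
Fix $\eps>0$ with $1/\eps$ an integer, and put
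\[
I_b=\{i\in I:b\eps\le\sqrt m\,a_i<(b+1)\eps\},\qquad0\le b<\eps^{-2}.
\]
At most $\eps^2m$ elements of $I$ lie in no group, and at most $\eps^2m$ lie in groups of size less than $\eps^4m$.
These directions contribute $O(\eps\sqrt m)$, and we discard them.
Lemma \ref{pieces}, applied to the subcubes with free variables $I_0$, shows that $I_0$ contributes $O(\omega(\eps)+o(1))\sqrt m$.
We discard it too.
Along a subsequence, the set of remaining indices $b$ does not depend on $m$.

In each remaining group choose a uniformly random maximum matching.
Partition the cube into the orbits of the swaps of matched pairs.
Each orbit is a piece, with one variable for each matched pair having $x_i\ne x_k$.
On it, $\ell$ has variance at most $\sum(a_i-a_k)^2\le\eps^2$.
For this partition $\E_x\AS[f|_{\Omega(x)}]$ is the sum of $\sigma_{ik}$ over matched pairs.
A pair in $I_b$ is matched with probability at least $1/|I_b|$, so Lemma \ref{pieces} gives
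\[
\sum_b\frac1{|I_b|}\sum_{i,k\in I_b}\sigma_{ik}\le2(\omega(\eps)+o(1))\sqrt m.
\]
Also $\sum_k\|\partial_kR\|^2\le d\|R\|^2=o(1)$.
By Markov's inequality we can choose $k_b\in I_b$ such that
\begin{equation}\label{reference}
\sum_b\sum_{i\in I_b}\sigma_{ik_b}\le4(\omega(\eps)+o(1))\sqrt m,
\qquad\|\partial_{k_b}R\|^2\le\frac{3d\|R\|^2}{|I_b|}=o(1/m).
\end{equation}

\emph{One group.}
Fix $b$, and write $k=k_b$, $g=\sgn\partial_kq$, $\alpha=\sum_{i\in I_b}a_i$ and $S=\sum_{i\in I_b}x_i$.
We have $\|\partial_k(P(\ell))-a_kP'(\ell)\|=O(a_k^2)$ and $a_k\ge\eps/\sqrt m$.
With \eqref{reference}, this gives $\|\partial_kq/a_k-P'(\ell)\|\to0$.
The induction hypothesis, applied to $P'$, yields
\[
F_{I_b}(g)\le2(j-1)\varphi(r)\psi(r)\alpha+o(\sqrt m).
\]
Moreover, $fg=\sgn(P(\ell)P'(\ell))$ with probability $1-o(1)$.

For any functions $u,w$ we have $\E[w\,\partial_iu]=\E[u(x_iw-\partial_iw)]$.
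Since $\partial_i(\psi(\ell))=a_i\psi'(\ell)+O(a_i^2)$,
\[
\sum_{i\in I_b}\E[\psi(\ell)\partial_i(fg)]=\E\big[fg\,(S\psi(\ell)-\alpha\psi'(\ell))\big]+O(1).
\]
The factor multiplying $fg$ has norm $O(\sqrt m)$, so we may replace $fg$ by $\sgn(\ell-r)$ at a cost of $o(\sqrt m)$.
The linear form $(S-\alpha\ell)/\sqrt m$ is uncorrelated with $\ell$, has variance at most $1$, and has coefficients $o(1)$.
By the bivariate central limit theorem we may therefore replace $S$ by $\alpha\ell$, and then $\ell$ by $N$, at the same cost.
As $(t\psi-\psi')\varphi=-(\psi\varphi)'$, the result is
\[
\alpha\,\E\big[\sgn(N-r)(N\psi(N)-\psi'(N))\big]+o(\sqrt m)=2\varphi(r)\psi(r)\alpha+o(\sqrt m).
\]
Multiply Lemma \ref{rolle} by $\psi(\ell)$, take expectations, and sum over $i\in I_b$.
The direction $i=k$ costs only $O(1)$, so
\[
F_{I_b}(f)\le2j\varphi(r)\psi(r)\alpha+O\Big(\sum_{i\in I_b}\sigma_{ik}\Big)+o(\sqrt m).
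\]
Summing over the boundedly many $b$ and using \eqref{reference} proves \eqref{claim} up to an error $O(\eps+\omega(\eps))\sqrt m$.
Let $\eps\to0$.
\end{proof}

\subsection{Extension to Regular Polynomials}

For $p\ne0$ put $\tau(p):=\max_i\|\partial_ip\|/\|p\|$.

\begin{theorem}\label{regular}
Let $p=p_n$ have degree at most $d$ in $n\to\infty$ variables, with $\tau(p)\to0$.
Then $\AS[\sgn p]\le(d\sqrt{2/\pi}+o(1))\sqrt n$.
\end{theorem}

We attach three quantities to a multilinear polynomial $q$ of degree at most $d$ in $m$ variables.
Let $y,y',\xi,\xi'$ be independent standard Gaussian vectors in $\R^m$.
Put $\zeta=\xi+\ii\xi'$ and $V(y)=(\xi\cdot\nabla q(y),\,\xi'\cdot\nabla q(y))\in\R^2$.
For $\eta>0$, define
\[
\cA(q)=\frac{\AS[\sgn q]}{\sqrt m},\qquad
\cJ_\eta(q)=\E\log\frac{|q(y+\eta\zeta)|}{|q(y)|},\qquad
W(q)=\E\sin^2\angle\big(V(y),V(y')\big).
\]
The sine is taken to be $0$ if either vector vanishes.
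If $q$ is constant, these quantities and $\nu(q)$ are taken to be $0$.
All are unchanged by scaling $q$.
Roughly, $\cJ_\eta$ counts zeros with multiplicity, and $W$ measures how much the line spanned by the gradient turns.

Multiplying $\zeta$ by a unit complex number preserves its law, so Jensen's formula gives $\cJ_\eta(q)\ge0$.
If $R$ is any real polynomial, with Hermite component $R_k$ in degree $k$, then
\begin{equation}\label{hermite}
\E|R(y+\eta\zeta)|^2=\sum_k(1+2\eta^2)^k\,\E R_k(y)^2.
\end{equation}
In one variable, this follows from the identity $\mathrm{He}_k(y+w)=\sum_j\binom kj\mathrm{He}_{k-j}(y)w^j$ and the orthogonality of the powers of $\zeta$, for which $\E|\zeta|^{2j}=2^jj!$.
The general case follows by taking products.
By \eqref{log} and \eqref{hermite}, the logarithm in the definition of $\cJ_\eta(q)$ has $L^2$ norm bounded in terms of $d$ and $\eta$ alone.

\begin{lemma}\label{compare}
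Let $c_\eta=\sqrt{2/\pi}\,(1+\eta^2)^{3/2}/\eta$.
For all $\eta,\kappa>0$ there is $\beta=\beta(d,\eta,\kappa)>0$ such that, if $\nu(q)\ge\kappa$, $\tau(q)\le\beta$ and $W(q)\le\beta$, then
$\cA(q)\le c_\eta\cJ_\eta(q)+\kappa$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\|q\|=1$, $\tau(q)\to0$ and $W(q)\to0$.
Since $\kappa\le m\tau(q)^2$, we have $m\to\infty$.
Let $\Sigma=\E[\nabla q(y)\nabla q(y)^T]$, so that $\kappa\le\tr\Sigma\le d$.
Let $\lambda$ be its top eigenvalue and $a$ a corresponding unit eigenvector.

Put $\Theta=\det(V(y),V(y'))$.
By Cauchy-Schwarz and hypercontractivity, $\E|\Theta|=O(\sqrt{W(q)})\to0$.
By hypercontractivity again, $\E\Theta^2\to0$.
Integrating first over $\xi,\xi'$ gives
\[
\E\Theta^2=2\big((\tr\Sigma)^2-\tr\Sigma^2\big)\ge2\kappa(\tr\Sigma-\lambda).
\]
So $\tr\Sigma-\lambda\to0$.
As $\lambda a_i^2\le\Sigma_{ii}\le\tau(q)^2$, we also have $\max_i|a_i|\to0$.

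Let $\ell(y)=a\cdot y$.
The conditional expectation of $q(y)$ given $\ell(y)$ is a polynomial of degree at most $d$ in $\ell(y)$.
By the Poincar\'e inequality in the directions orthogonal to $a$, its squared distance from $q(y)$ is at most $\tr\Sigma-\lambda$.
Along a subsequence these univariate polynomials converge to some $P$ with $\E P(N)^2=1$.
Then $q(y)-P(\ell(y))\to0$ in $L^2$.
By the invariance principle for the pair $(q,\ell)$, and boundedness of moments, the same holds on the cube.
Theorem \ref{local} now gives $\limsup\cA(q)\le\sum_r2\varphi(r)$.

By \eqref{hermite}, we also have $q(y+\eta\zeta)-P(\ell(y)+\eta\ell(\zeta))\to0$ in $L^2$.
The logarithms are uniformly integrable, so Jensen's formula gives
\[
\cJ_\eta(q)\to\sum_{z}\E\log^+\frac{\eta\rho}{|N-z|}.
\]
Here $z$ runs over the complex roots of $P$ with multiplicity, and $\rho$, distributed as $|\ell(\zeta)|$, has density $\rho e^{-\rho^2/2}$ and is independent of $N$.
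All terms are nonnegative.
Since $\varphi(r+t)+\varphi(r-t)\ge2\varphi(r)e^{-t^2/2}$, the term of a real root $r$ is
\[
\eta\,\E\Big[\rho\int_{-1}^1\log\frac1{|u|}\,\varphi(r+\eta\rho u)\,du\Big]
\ge2\eta\varphi(r)\,\E\big[\rho e^{-\eta^2\rho^2/2}\big]=\frac{2\varphi(r)}{c_\eta}.
\]
Hence $\limsup\cA(q)\le c_\eta\lim\cJ_\eta(q)$, a contradiction.
\end{proof}

Now let $p$ be as in Theorem \ref{regular}, with $\|p\|=1$.
Pass to a subsequence along which $\AS[\sgn p]/\sqrt n$ tends to its upper limit $\Lambda$.
By Corollary \ref{flat}, we may assume that $\Var p$ is bounded away from $0$.

Let $G,G',\Gamma,\Gamma'$ be independent standard Gaussian vectors in $\R^n$, and put
\[
G_t=G\cos t+G'\sin t,\qquad V_n(t)=\big(\Gamma\cdot\nabla p(G_t),\,\Gamma'\cdot\nabla p(G_t)\big).
\]
This is a stationary random trigonometric polynomial of degree less than $d$, with bounded second moments.
Along a further subsequence it converges in law to some $V_\infty$.
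By Carbery-Wright and the lower bound on $\Var p$, for each $t$ we have $V_\infty(t)\ne0$ almost surely.

For $0<\delta<1$, let $J$ contain each index independently with probability $\delta$.
Let $q$ be obtained from $p$ by giving uniform signs to the variables outside $J$.
Then $\E\AS[\sgn q]=\delta\AS[\sgn p]$.
Since $|J|/\delta n\to1$ in $L^2$ and $\cA(q)\le3d$,
\begin{equation}\label{scale}
\E\cA(q)\to\Lambda\sqrt\delta.
\end{equation}

\begin{lemma}\label{restrict}
For fixed $\delta,\beta,\eta,\kappa$, the following hold as $n\to\infty$, with $C$ depending only on $d$.
\begin{enumerate}
\item[(a)] $\Pr[q=0\text{ or }\tau(q)>\beta]\to0$.
\item[(b)] $\limsup\E\cJ_\eta(q)\le d\eta\sqrt\delta$.
\item[(c)] $\limsup\Pr[\nu(q)\ge\kappa]\le C\sqrt{\delta/\kappa}$.
\item[(d)] $\E W(q)\to w(\delta)$, where $w(\delta)/\sqrt\delta\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
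Define $(X_i,X_i',\Xi_i,\Xi_i')$ to be $(y_i,y_i',\xi_i,\xi_i')$ if $i\in J$.
Otherwise let it be $(x_i,x_i,0,0)$, where $x_i$ is the assigned sign.
These vectors are i.i.d.
They have the covariance of the $i$th coordinate of $(G,G_\theta,\sqrt\delta\,\Gamma,\sqrt\delta\,\Gamma')$, where $\theta=\arccos(1-\delta)$.
Moreover,
\[
q(y)=p(X),\qquad q(y+\eta\zeta)=p\big(X+\eta(\Xi+\ii\Xi')\big),\qquad\xi\cdot\nabla q(y)=\Xi\cdot\nabla p(X),
\]
and similarly for $y'$ and $\xi'$.
Since $\tau(p)\to0$, the invariance principle applies jointly to these polynomials, along any subsequence on which their Gaussian versions converge in law.

(a) If $\|q\|\le\gamma$, then $|q(y)|\le2\gamma$ with conditional probability at least $3/4$.
So invariance and Carbery-Wright give $\limsup\Pr[\|q\|\le\gamma]\le C\gamma^{1/d}$ for every $\gamma>0$.
On the other hand, by hypercontractivity,
\[
\E\sum_{i\in J}\|\partial_iq\|^4\le9^d\sum_i\|\partial_ip\|^4\le9^dd\,\tau(p)^2\to0.
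\]

(b) The logarithms are uniformly integrable, and by Carbery-Wright the limit laws of their arguments have no atom at $0$.
So, up to $o(1)$, we may replace $\E\cJ_\eta(q)$ by its Gaussian version.
With $\sinh s=\eta\sqrt\delta$, the vector $G+\eta\sqrt\delta(\Gamma+\ii\Gamma')$ has the law of $G\cosh s+\ii G'\sinh s$.
Let $F(t)=p(G_t)$.
By rotation invariance, the Gaussian version equals
\[
\E\,\frac1{2\pi}\int_0^{2\pi}\big(\log|F(t+\ii s)|-\log|F(t)|\big)\,dt.
\]
We can write $F(t)=e^{-\ii dt}Q(e^{\ii t})$ with $Q$ a polynomial.
The mean of $\log|Q|$ on $|z|=e^{-s}$ is at most its mean on $|z|=1$.
So the display is at most $ds\le d\eta\sqrt\delta$.

(c) By \eqref{log} and \eqref{hermite}, $\cJ_\eta(q)\ge\frac12\log(2\eta^2\nu(q))-2C_d$.
Hence for $\eta=C'/\sqrt\kappa$, with $C'$ large in terms of $d$, the event $\nu(q)\ge\kappa$ forces $\cJ_\eta(q)\ge1$.
Apply (b) and Markov's inequality.

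(d) By invariance and stationarity, $\E W(q)$ tends to
\[
w(\delta)=\E\,\frac1{2\pi}\int_0^{2\pi}\sin^2\angle\big(V_\infty(t),V_\infty(t+\theta)\big)\,dt.
\]
Fix a nonzero realization of $V_\infty$.
After common zeros of its two components are cancelled, the direction of the line $\R V_\infty(t)$ is a smooth map from the circle to $\R/\pi\mathbb Z$.
This map is constant or takes each value at most $2d$ times, so its total variation is at most $2\pi d$.
The integral is thus at most $2\pi d\theta$.
By smoothness it is also $O(\theta^2)$, with a constant depending on the realization.
Dominated convergence gives $w(\delta)=o(\theta)=o(\sqrt\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Fix $\eta$ and $\kappa$, and take $\beta$ from Lemma \ref{compare}.
That lemma, Corollary \ref{flat} and Theorem \ref{uniform} show that every $q\ne0$ satisfies
\[
\cA(q)\le c_\eta\cJ_\eta(q)+\kappa\,\mathbf 1_{\nu(q)\ge\kappa}+4K\nu(q)\,\mathbf 1_{\nu(q)<\kappa}+\frac{3d}\beta W(q)+3d\,\mathbf 1_{\tau(q)>\beta}.
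\]
By Lemma \ref{restrict}(c) and Fatou's lemma,
\[
\limsup\E\big[\nu(q)\mathbf 1_{\nu(q)<\kappa}\big]\le\int_0^\kappa C\sqrt{\delta/u}\,du=2C\sqrt{\kappa\delta}.
\]
Take expectations, let $n\to\infty$, and divide by $\sqrt\delta$.
By \eqref{scale} and Lemma \ref{restrict},
\[
\Lambda\le d\sqrt{2/\pi}\,(1+\eta^2)^{3/2}+O_d(\sqrt\kappa)+\frac{3d}\beta\cdot\frac{w(\delta)}{\sqrt\delta}.
\]
Let $\delta\to0$, then $\kappa\to0$, then $\eta\to0$.
\end{proof}

\subsection{The General Case}

The last step is a form of the regularity lemma of \cite{DSTW,HKM}.
Call a polynomial \emph{$\beta$-regular} if it is zero or satisfies $\tau\le\beta$.

\begin{lemma}\label{tree}
For every $p$ of degree at most $d$ and every $\beta>0$, there is a decision tree of depth $O_{d,\beta}(1)$ such that, for a uniform input, the restriction of $p$ to the leaf reached is $\beta$-regular with probability at least $1-\beta$.
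\end{lemma}
\begin{proof}
Assume $\|p\|=1$.
Query the $L$ variables with the largest $\|\partial_ip\|$ (or all variables, if there are fewer), and let $q$ be the restriction.
Each remaining variable has $\|\partial_ip\|^2\le d/L$, so $\E\sum_i\|\partial_iq\|^4\le9^dd^2/L$.
The variable $\|q\|^2$ has mean $1$ and second moment at most $9^d$.
By the Paley-Zygmund inequality it is at least $1/2$ with probability at least $9^{-d}/4$.
For $L$ large in terms of $d$ and $\beta$, $q$ is therefore $\beta$-regular with probability at least $9^{-d}/8$.
Repeat this on the other leaves, for $O_{d,\beta}(1)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is \eqref{star}.
For the upper bound, fix $\eps>0$.
By Theorem \ref{regular} there is $\beta\in(0,\eps)$ such that, for all large $n$, the sign of every $\beta$-regular polynomial of degree at most $d$ in $n$ variables has average sensitivity at most $(d\sqrt{2/\pi}+\eps)\sqrt n$.

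Given an $(n,d)$-PTF $f=\sgn p$, take the tree from Lemma \ref{tree}.
The average sensitivity of $f$ is at most the depth of the tree plus the expected average sensitivity at a leaf.
View each restriction as a polynomial in $n$ variables, and use Theorem \ref{uniform} at the irregular leaves.
This gives
\[
\AS[f]\le O_{d,\beta}(1)+\big(d\sqrt{2/\pi}+\eps+3d\eps\big)\sqrt n.
\]
As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}

For each fixed $d\ge3$, the ratio $\M(n,d)/\AS[f^*_{n,d}]$ lies between $1+\Omega(d/n)$ and $1+o(1)$.
The Gotsman-Linial Conjecture thus fails only in lower-order terms.

Conjecture \ref{limit} would replace the $o(1)$ by $O(d^2/n)$.
We have proved that conjecture up to a factor $1+o(1)$ in fixed degree, and up to a factor $3$ in general, but its exact form remains open.
So does the case $d=2$, $n\ge8$ even, of Conjecture \ref{GL}, in which the gain in \eqref{gain} is zero.

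Our proof of Theorem \ref{main} uses compactness and the invariance principle, so it gives no explicit rate and does not apply when $d$ grows quickly.
The separation in Theorem \ref{lower} tends to zero throughout its range, and we know of no obstruction to the following statement.

\begin{conjecture}[Gotsman-Linial, uniform leading order]
As $n\to\infty$, $\M(n,d)=(1+o(1))\,\AS[f^*_{n,d}]$ uniformly for $1\le d\le n$.
\end{conjecture}

\end{document}
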